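\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\allowdisplaybreaks

\begin{document}
\title[The optimal range for rough singular integrals]
{The Fan--Guo--Pan range for rough singular integrals is optimal in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rough singular integral satisfying the Grafakos--Stefanov condition of
order $\alpha>0$ is known to be bounded on $L^p(\R^n)$, for every $n$, when
$\max(p,p')<2+2\alpha$. We prove that no larger open range is valid in all
dimensions: on $\R^n$, boundedness can fail as soon as
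$\max(p,p')>(2+\frac1{n-1})(1+\alpha)$. We extend the positive result to
maximal truncations and find the corresponding optimal range for kernels
that also belong to $L(\log L)^\beta$. In every dimension $n\ge2$ we show
further that no Orlicz condition of growth $o(t\log t)$ implies weak type
$(1,1)$, even for operators bounded on every $L^p$, $1<p<\infty$. The
counterexamples are built from short lattice vectors in general position.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$, let $\sigma$ be normalized surface measure on $\Sph$, and
suppose that $\Omega\in L^1(\sigma)$ has integral zero. Write
$K(y)=\Omega(y/|y|)|y|^{-n}$. For a Schwartz function $f$, put
\begin{align*}
T_\Omega f(x)&=\lim_{\varepsilon\to0}\int_{|y|>\varepsilon}K(y)f(x-y)\,dy,\\
T^*_\Omega f(x)&=\sup_{\varepsilon>0}
\Bigl|\int_{|y|>\varepsilon}K(y)f(x-y)\,dy\Bigr|.
\end{align*}
By a theorem of Calder\'on and Zygmund \cite{CZ}, the size condition
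$\Omega\in L\log L$ makes $T_\Omega$ bounded on $L^p$ for every
$1<p<\infty$. Membership in $H^1(\Sph)$ is also enough \cite{CW,Co}.

Grafakos and Stefanov \cite{GS} introduced a condition of another kind,
which limits the mass of $\Omega$ near great spheres. For $\alpha>0$, let
$\F_\alpha$ be the class of mean-zero functions with
\begin{equation}\label{eq:GS}
[\Omega]_\alpha=\sup_{\xi\in\Sph}\int_{\Sph}|\Omega(\theta)|
\Bigl(\log\frac e{|\xi\cdot\theta|}\Bigr)^{1+\alpha}d\sigma(\theta)<\infty.
\end{equation}
Even the intersection of these classes is not contained in $H^1(\Sph)$.
Write $p^*=\max(p,p')$, where $p'$ is the conjugate exponent. It was shown
in \cite{GS} that $\Omega\in\F_\alpha$ implies boundedness of $T_\Omega$ on
$L^p(\R^n)$ for $p^*<2+\alpha$. Fan, Guo and Pan \cite{FGP} enlarged this
range, in every dimension, to
\begin{equation}\label{eq:FGP}
p^*<2+2\alpha.
\end{equation}
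For $T^*_\Omega$ they obtained $p^*<1+2\alpha$, provided $\alpha>1/2$.

Some restriction on $p$ is necessary. For $\alpha<1$, Grafakos, Honz\'ik
and Ryabogin \cite{GHR} found $\Omega\in\F_\alpha$ such that $T_\Omega$ is
unbounded when $p^*>2(1+\alpha)/(1-\alpha)$. Working on the circle with a
related condition on the integrals of $\Omega$ over arcs, Honz\'ik
\cite{Ho11} obtained unboundedness for $p^*>3(1+\alpha)$. For each
$\alpha>0$, these examples leave an interval of exponents undecided.

At $p=1$, the weak type estimate for $\Omega\in L\log L$ is due to Christ
and Rubio de Francia \cite{CR} in the plane (see also Hofmann \cite{Hof})
and to Seeger \cite{Se} in general. Lai \cite{Lai} recently treated the
maximal truncation. The multilinear situation is different: Honz\'ik
\cite{Ho26} showed that bounded angular functions need not give a weak
estimate with two inputs in $L^1$. Positive multilinear results, including
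the case of one such input on the line, are in Cen \cite{Cen}.

The purpose of this note is to show that the constant $2+2\alpha$ in
\eqref{eq:FGP} is the best one valid in all dimensions. We allow an
additional size condition, which connects \eqref{eq:FGP} with the theorem
of Calder\'on and Zygmund.

\begin{theorem}\label{thm:range}
Let $n\ge2$, $\alpha>0$ and $0\le\beta<1$, and set
\[
\gamma=1+\frac{\alpha}{1-\beta}.
\]
\begin{enumerate}
\item[(i)] If $\Omega\in\F_\alpha\cap L(\log L)^\beta$, then $T^*_\Omega$
and $T_\Omega$ are bounded on $L^p(\R^n)$ whenever $1<p<\infty$ and
$p^*<2\gamma$.
\item[(ii)] There is a real even $\Omega\in\F_\alpha\cap L(\log L)^\beta$
such that $T_\Omega$ is unbounded on $L^p(\R^n)$ for every $1<p<\infty$
with
\[
p^*>\Bigl(2+\frac1{n-1}\Bigr)\gamma.
\]
\end{enumerate}
\end{theorem}

For $\beta=0$ there is no additional condition, and $\gamma=1+\alpha$. Thus
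every exponent with $p^*>2+2\alpha$ has a counterexample in all
sufficiently large dimensions. Part (i) gives $T^*_\Omega$ the full range
\eqref{eq:FGP} for every $\alpha>0$, and hence almost everywhere existence
of the principal value for $f\in L^p$ in that range. When $n=2$ and
$\beta=0$, the threshold in (ii) is that of \cite{Ho11}. We do not
determine the exact range in a fixed dimension.

Below $L\log L$ the multiplier of $T_\Omega$ may be unbounded \cite{WZ}, so
Seeger's size condition cannot be relaxed for arbitrary mean-zero
$\Omega$. Our second result says that it cannot be relaxed even when
$T_\Omega$ is known to be bounded on every $L^p$.

\begin{theorem}\label{thm:endpoint}
Let $n\ge2$, and let $\Phi:[0,\infty)\to[0,\infty)$ be convex and
increasing, with $\Phi(0)=0$ and $\Phi(t)=o(t\log t)$ as $t\to\infty$.
There is a real even function
\[
\Omega\in\bigcap_{\alpha>0}\F_\alpha,\qquad
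\int_{\Sph}\Phi(|\Omega|)\,d\sigma\le1,
\]
such that $T_\Omega$ is bounded on $L^p(\R^n)$ for all $1<p<\infty$ but is
not of weak type $(1,1)$.
\end{theorem}

As in \cite{Ho26}, we test the operator on small bumps placed at lattice
points and collect a logarithm from many scales. The choice of directions
is what produces the exponent in Theorem~\ref{thm:range}(ii).
Section~\ref{sec:directions} provides these directions,
Section~\ref{sec:construction} contains both counterexamples, and
Section~\ref{sec:positive} proves the positive estimate. Norms on the
sphere are taken with respect to $\sigma$. Unless indicated otherwise,
constants in Sections~\ref{sec:directions} and~\ref{sec:construction}
depend only on $n$.

\section{Direction lemmas}\label{sec:directions}

We need many directions with two competing properties. Only a few of them
may lie near any one great sphere, while the lines through $\Z^n$ in these
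directions must remain sparse. Fix a prime $N\ge2^n$ and put
\[
R=2\sqrt n\,N^{1-1/n},\qquad \kappa=2+\frac1{n-1}.
\]
The following construction is due to B\'ar\'any, Harcos, Pach and Tardos
\cite{BHPT}, and it uses Erd\H{o}s's idea of reducing the moment curve
modulo a prime. We include the proof.

\begin{lemma}[Short vectors in general position]\label{lem:vectors}
There are $v_1,\ldots,v_N\in\Z^n$ with $0<|v_j|\le R$, any $n$ of which are
linearly independent.
\end{lemma}

\begin{proof}
Let $M=\lceil N^{1/n}\rceil-1$, so that $M^n<N$ and $M\ge N^{1/n}/2$. For
$1\le j\le N$ put $w_j=(1,j,\ldots,j^{n-1})$. Divide $[0,1)^n$ into $M^n$
cubes of side $1/M$. Two of the points
\[
tw_j/N\bmod\Z^n,\qquad t=0,\ldots,N-1,
\]
lie in the same cube. Multiplying their difference by $N$, we obtain
$v_j\in\Z^n$ and an integer $t_j\not\equiv0\pmod N$ such that
\[
v_j\equiv t_jw_j\pmod N,\qquad |v_j|\le\sqrt n\,N/M\le R.
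\]
For distinct $j_1,\ldots,j_n$, the Vandermonde formula gives
\[
\det(v_{j_1},\ldots,v_{j_n})
\equiv t_{j_1}\cdots t_{j_n}\prod_{a<b}(j_b-j_a)\not\equiv0\pmod N.
\qedhere
\]
\end{proof}

Fix these vectors and define
\[
\theta_j=\frac{v_j}{|v_j|},\qquad
\eta=\frac{R^{-n}}n,\qquad
\rho=\frac14(4NR)^{-1/(n-1)}.
\]
Since $NR=2\sqrt n\,N^{2-1/n}$, there is a constant $0<c_n\le1$ with
\begin{equation}\label{eq:rho}
\rho^n=c_nN^{-\kappa}.
\end{equation}

\begin{lemma}\label{lem:geometry}
For each $\xi\in\Sph$, at most $n-1$ indices $j$ satisfy
$|\xi\cdot\theta_j|<\eta$. Moreover, the $\Z^n$-periodic set
\[
U=\bigcup_{j=1}^N\{x\in\R^n:\dist(x,\Z^n+\R v_j)\le2\rho\}
\]
satisfies $|U\cap[0,1)^n|\le1/2$.
\end{lemma}

\begin{proof}
Suppose that $n$ indices satisfy the inequality. Write the corresponding
$\theta_j$ as the rows of a matrix, using an orthonormal basis whose first
vector is $\xi$. By Hadamard's inequality, the cofactors of the first
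column have modulus at most one. The determinant therefore has modulus
less than $n\eta=R^{-n}$. On the other hand, the determinant of the
corresponding $v_j$ is a nonzero integer, so that of the $\theta_j$ has
modulus at least $R^{-n}$. This is a contradiction.

For the second assertion, note that $\Z^n+\R v_j=\Z^n+[0,1]v_j$. The
$2\rho$-neighborhood of the segment $[0,1]v_j$ lies in a box of volume
\[
(R+4\rho)(4\rho)^{n-1}\le2R(4\rho)^{n-1}=\frac1{2N}.
\]
Projection onto $\R^n/\Z^n$ does not increase measure, and we sum over $j$.
\end{proof}

\section{Lattice construction}\label{sec:construction}

Our kernel is a sum of blocks. The positive part of each block is
concentrated in very small caps about the points $\pm\theta_j$, and a
negative constant restores the mean value zero. Seen from a point outside
$U$, a large piece of the lattice avoids all the caps. Only the negative
constant then contributes, and it does so at every scale. Meanwhile,
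general position divides the main term in \eqref{eq:GS} by $N$.

\subsection{A bounded angular block}

Both $\eta$ and $\rho$ are bounded below by negative powers of $N$. Hence,
for a sufficiently large $C_0=C_0(n)$, every $J\ge C_0\log N$ satisfies
\begin{equation}\label{eq:J}
J\ge2,\qquad 2e^{-J}\le\eta,\qquad 4\sqrt n\,e^{-J/2}\le\rho.
\end{equation}
For such $J$ let $\delta=e^{-J}$, and set
\[
\Gamma_j=\Bigl\{\theta\in\Sph:\min_\pm|\theta\pm\theta_j|\le\delta\Bigr\},
\qquad
\omega_j=\frac{\mathbf1_{\Gamma_j}}{\sigma(\Gamma_j)},
\]
\[
\Omega_{N,J}=\frac1N\sum_{j=1}^N\omega_j-1.
\]
This function is real and even, has integral zero, and satisfies
$\norm{\Omega_{N,J}}_1\le2$. Since $\omega_j\le C\delta^{1-n}$, we may
increase $C_0$ so that $\norm{\Omega_{N,J}}_\infty\le e^{nJ}$. If $\Phi$ is
convex and increasing with $\Phi(0)=0$, then $\Phi(t)/t$ is nondecreasing.
Consequently,
\begin{equation}\label{eq:orlicz}
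\int_{\Sph}\Phi(a|\Omega_{N,J}|)\,d\sigma
\le2a\,\frac{\Phi(e^{nJ})}{e^{nJ}},\qquad0<a\le1.
\end{equation}

\begin{lemma}\label{lem:block}
For every $\alpha>0$,
\[
[\Omega_{N,J}]_\alpha\le C_\alpha
\Bigl((\log N)^{1+\alpha}+\frac{J^{1+\alpha}}N\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $\xi\in\Sph$ and write
$W(\theta)=(\log(e/|\xi\cdot\theta|))^{1+\alpha}$. The distribution of
$\xi\cdot\theta$ has bounded density on $[-1/2,1/2]$, so
\begin{equation}\label{eq:slab}
\int_{|\xi\cdot\theta|\le s}W\,d\sigma
\le C_\alpha s\,(\log(e/s))^{1+\alpha},\qquad0<s\le1.
\end{equation}
In particular, the constant term of $\Omega_{N,J}$ contributes at most
$C_\alpha$.

If $|\xi\cdot\theta_j|\ge\eta$, then \eqref{eq:J} gives
$|\xi\cdot\theta|\ge\eta/2$ on $\Gamma_j$, and therefore
\[
\int\omega_jW\,d\sigma\le C_\alpha(\log N)^{1+\alpha}.
\]
For the other indices, split the integral at $|\xi\cdot\theta|=\delta^n$
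and apply \eqref{eq:slab} to obtain
\[
\int\omega_jW\,d\sigma
\le(1+nJ)^{1+\alpha}(1+C_\alpha\delta^{1-n}\delta^n)
\le C_\alpha J^{1+\alpha}.
\]
By Lemma~\ref{lem:geometry} there are at most $n-1$ such indices.
Averaging over $j$ finishes the proof.
\end{proof}

\subsection{Testing the block on a lattice}

\begin{lemma}\label{lem:test}
There are a nonzero $f\in C_c^\infty(\R^n)$, a bounded measurable set $E$
at positive distance from $\supp f$, and $\lambda>0$ such that
$|T_{\Omega_{N,J}}f|\ge\lambda$ on $E$ and
\begin{equation}\label{eq:test}
\lambda|E|^{1/p}\ge cJN^{-\kappa/p'}\norm f_p
\qquad\text{for all }1\le p<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\varphi\in C_c^\infty(B(0,1))$ with $0\le\varphi\le1$ and positive
integral. Let $L=\lfloor e^{J/2}\rfloor$, and put
\[
f(y)=\sum_{z\in\Z^n\cap[-2L,2L]^n}\varphi\Bigl(\frac{y-z}\rho\Bigr),
\qquad E=[-L,L)^n\setminus U.
\]
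The bumps have disjoint supports, because $\rho\le1/4$. Together with
Lemma~\ref{lem:geometry}, this gives
\begin{equation}\label{eq:sizes}
\norm f_p\le(10L\rho)^{n/p},\qquad |E|\ge\tfrac12(2L)^n\ge L^n.
\end{equation}

Let $x\in E$, and let $y$ belong to the support of the bump centered at
$z$. Since $\dist(x,\Z^n)>2\rho$, we have
\[
\rho\le|x-y|\le4\sqrt n\,L.
\]
If $(x-y)/|x-y|$ belonged to some $\Gamma_j$, then by \eqref{eq:J}
\[
\dist(x-z,\R v_j)\le\rho+\delta|x-y|
\le\rho+4\sqrt n\,e^{-J/2}\le2\rho,
\]
contrary to $x\notin U$. Thus $\Omega_{N,J}$ equals $-1$ in every direction
that occurs, and
\[
T_{\Omega_{N,J}}f(x)=-\int_{\R^n}\frac{f(y)}{|x-y|^n}\,dy.
\]
Every lattice point in $x+[-L,L]^n$ carries a bump. It follows that
\[
|T_{\Omega_{N,J}}f(x)|
\ge c\rho^n\sum_{z\in\Z^n\cap(x+[-L,L]^n)}(1+|x-z|)^{-n}
\ge c'\rho^nJ.
\]
Take $\lambda=c'\rho^nJ$. By \eqref{eq:sizes},
\[
\frac{\lambda|E|^{1/p}}{\norm f_p}\ge c'10^{-n}J\rho^{n/p'},
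\]
and \eqref{eq:rho} yields \eqref{eq:test}.
\end{proof}

\subsection{Passing to a single kernel}

Different blocks may cancel on a given test function. The next lemma, a
gliding hump argument, avoids this by discarding some of them.

\begin{lemma}\label{lem:sum}
Let $\Omega_k$ be mean-zero functions with $\sum_k\norm{\Omega_k}_1<\infty$.
Suppose that $f_k\in C_c^\infty(\R^n)$, that $E_k$ is a bounded measurable
set at positive distance from $\supp f_k$, and that
$|T_{\Omega_k}f_k|\ge\lambda_k>0$ on $E_k$. Then some subseries $\Omega$ of
$\sum_k\Omega_k$ satisfies
\begin{equation}\label{eq:sum}
|\{x\in E_k:|T_\Omega f_k(x)|>\lambda_k/4\}|\ge|E_k|/2
\end{equation}
for infinitely many $k$.
\end{lemma}

\begin{proof}
The distances between points of $E_k$ and of $\supp f_k$ lie in a compact
subinterval of $(0,\infty)$. Integration in polar coordinates therefore
gives a constant $B_k>0$ such that
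\[
\sup_{E_k}|T_\Psi f_k|\le B_k\norm\Psi_1
\]
for every mean-zero $\Psi\in L^1(\sigma)$. Pass to a subsequence, which we
relabel, so that
\[
B_k\sum_{l>k}\norm{\Omega_l}_1<\lambda_k/4\qquad\text{for every }k.
\]

Choose $\varepsilon_k\in\{0,1\}$ recursively. Given the earlier choices,
let $\Psi=\sum_{l<k}\varepsilon_l\Omega_l$. At each point of $E_k$, at
least one of $|T_\Psi f_k|$ and $|T_{\Psi+\Omega_k}f_k|$ is at least
$\lambda_k/2$. For a suitable $\varepsilon_k$ we thus have
$|T_{\Psi+\varepsilon_k\Omega_k}f_k|\ge\lambda_k/2$ on at least half of
$E_k$. The later terms change this value by less than $\lambda_k/4$, so
$\Omega=\sum_k\varepsilon_k\Omega_k$ has the required property.
\end{proof}

We also note that if $\int\Phi(2^k|\Omega_k|)\,d\sigma\le1$ for all
$k\ge1$, then by convexity every subseries $\Omega$ satisfies
\begin{equation}\label{eq:convex}
\int\Phi(|\Omega|)\,d\sigma
\le\sum_{k\ge1}2^{-k}\int\Phi(2^k|\Omega_k|)\,d\sigma\le1.
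\end{equation}

\subsection{Proof of Theorem~\ref{thm:range}(ii)}

Let $\Phi(t)=t(\log(e+t))^\beta$, which is convex. For a large prime $N$
choose
\[
J=N^{1/(1+\alpha-\beta)},\qquad a_N=J^{-\beta}(\log N)^{-2-\alpha}.
\]
Then $J\ge C_0\log N$ and $J^{1+\alpha}/N=J^\beta$. For each fixed $k$ and
all large $N$, Lemma~\ref{lem:block} and \eqref{eq:orlicz} give
\[
[a_N\Omega_{N,J}]_\alpha\le\frac{C_\alpha}{\log N},\qquad
\int\Phi(2^ka_N|\Omega_{N,J}|)\,d\sigma
\le\frac{C2^k}{(\log N)^{2+\alpha}}.
\]
We can therefore choose primes $N_k\to\infty$ for which the blocks
$\Omega_k=a_{N_k}\Omega_{N_k,J(N_k)}$ satisfy
\[
\norm{\Omega_k}_1\le[\Omega_k]_\alpha\le2^{-k},\qquad
\int\Phi(2^k|\Omega_k|)\,d\sigma\le1.
\]

Apply Lemma~\ref{lem:sum} with the test functions and sets from
Lemma~\ref{lem:test}, the levels being multiplied by $a_{N_k}$. The
resulting $\Omega$ is real and even. By the triangle inequality and
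\eqref{eq:convex}, it belongs to $\F_\alpha\cap L(\log L)^\beta$. Since
$J^{1-\beta}=N^{1/\gamma}$, inequalities \eqref{eq:test} and
\eqref{eq:sum} show that, for infinitely many $k$ and all $1\le p<\infty$,
\[
\frac{\norm{T_\Omega f_k}_{L^{p,\infty}}}{\norm{f_k}_p}
\ge c\,\frac{N_k^{1/\gamma-\kappa/p'}}{(\log N_k)^{2+\alpha}}.
\]
If $p'>\kappa\gamma$, the right side tends to infinity, so $T_\Omega$ is
not even of weak type $(p,p)$. Finally, an even kernel satisfies
$\int(T_\Omega f)g=\int f(T_\Omega g)$ for test functions $f,g$. By
duality, $T_\Omega$ is also unbounded on $L^p$ for $\kappa\gamma<p<\infty$.
\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:endpoint}}

This time take $J=\exp(\sqrt{\log N})$. As $N\to\infty$, this number grows
faster than every power of $\log N$ and more slowly than every positive
power of $N$. Fix an integer $k\ge1$. By Lemma~\ref{lem:block},
\[
\Bigl[\frac kJ\,\Omega_{N,J}\Bigr]_k
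\le kC_k\Bigl(\frac{(\log N)^{1+k}}J+\frac{J^k}N\Bigr)\longrightarrow0.
\]
By \eqref{eq:orlicz} and the assumption on $\Phi$,
\[
\int\Phi\Bigl(2^k\frac kJ|\Omega_{N,J}|\Bigr)d\sigma
\le2^{k+1}k\,\frac{\Phi(e^{nJ})}{Je^{nJ}}\longrightarrow0.
\]
Choose a prime $N_k$ for which both quantities are at most $2^{-k}$, and
let $\Omega_k$ be the corresponding function $(k/J)\Omega_{N_k,J}$. Apply
Lemmas~\ref{lem:test} and~\ref{lem:sum} as before to obtain $\Omega$.

The quantity $[\,\cdot\,]_\alpha$ increases with $\alpha$ and is finite for
bounded functions. Hence $\sum_k[\Omega_k]_\alpha<\infty$ for every
$\alpha$, and $\Omega$ belongs to all the classes $\F_\alpha$. By
\cite{GS}, or by Theorem~\ref{thm:range}(i), $T_\Omega$ is bounded on $L^p$
for all $1<p<\infty$. The Orlicz bound follows from \eqref{eq:convex}. On
the other hand, \eqref{eq:test} with $p=1$ and \eqref{eq:sum} give
\[
\norm{T_\Omega f_k}_{L^{1,\infty}}\ge ck\norm{f_k}_1
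\]
for infinitely many $k$.
\hfill$\square$

\section{The positive estimate}\label{sec:positive}

It remains to prove Theorem~\ref{thm:range}(i). We use the decomposition of
Duoandikoetxea and Rubio de Francia \cite{DR}, as do \cite{GS,FGP}. The
truncations are removed separately for each relative frequency, which costs
nothing in the range of exponents. In this section constants may also
depend on $\Omega$, $\alpha$, $\beta$ and the exponents.

\subsection{Reduction to square functions}

Put $K_k=K\mathbf1_{\{2^k<|y|\le2^{k+1}\}}$. Polar coordinates give
\[
|K_k|*|g|\le C\int_{\Sph}|\Omega(\theta)|M_\theta g\,d\sigma(\theta),
\qquad
M_\theta g(x)=\sup_{r>0}\frac1r\int_0^r|g(x-t\theta)|\,dt.
\]
Minkowski's inequality and the one-dimensional maximal theorem show that
$g\mapsto\sup_k|K_k|*|g|$ is bounded on $L^q$ for $1<q<\infty$. The
Fefferman--Stein inequality \cite{FS} gives in the same way
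\begin{equation}\label{eq:vector}
\Bigl\|\Bigl(\sum_k|K_k*g_k|^2\Bigr)^{1/2}\Bigr\|_q
\le C_{n,q}\norm\Omega_1
\Bigl\|\Bigl(\sum_k|g_k|^2\Bigr)^{1/2}\Bigr\|_q.
\end{equation}

Let $\phi$ be a Schwartz function with $\widehat\phi=1$ on $|\xi|\le1$ and
$\widehat\phi=0$ on $|\xi|\ge2$. Let $S_l$ have multiplier
$\widehat\phi(2^{-l}\xi)$, and put $P_l=S_l-S_{l-1}$. For Schwartz $f$,
\begin{equation}\label{eq:decomposition}
T^*_\Omega f\le\sup_k|K_k|*|f|
+\sum_{j\in\Z}\ \sup_{m\le m'}\Bigl|\sum_{k=m}^{m'}K_k*P_{j-k}f\Bigr|.
\end{equation}

Suppose that finitely many functions $h_l\in L^p$ have Fourier supports in
the annuli $2^{l-1}\le|\xi|\le2^{l+1}$, and write $h=\sum_lh_l$. Then
\[
\sum_{l\le r}h_l=S_{r+1}(h-h_{r+1}-h_{r+2}).
\]
The supremum over $r$ of the left side is thus dominated by the
Hardy--Littlewood maximal functions of $h$ and of $\sup_l|h_l|$. By the
Littlewood--Paley inequality,
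\begin{equation}\label{eq:partial}
\Bigl\|\sup_r\Bigl|\sum_{l\le r}h_l\Bigr|\Bigr\|_p
\le C\Bigl\|\Bigl(\sum_l|h_l|^2\Bigr)^{1/2}\Bigr\|_p.
\end{equation}

Let $A_j(q,\Omega)$ denote the norm of the linear operator
\[
f\longmapsto(K_k*P_{j-k}f)_{k\in\Z}
\]
from $L^q$ to $L^q(\ell^2)$. Apply \eqref{eq:partial} to each term in
\eqref{eq:decomposition}, first for a finite range of $k$ and then by
monotone convergence. It now suffices to prove
\begin{equation}\label{eq:goal}
\sum_{j\in\Z}A_j(p,\Omega)<\infty.
\end{equation}

\subsection{Summation of the frequencies}

The Littlewood--Paley inequality with \eqref{eq:vector}, and Plancherel's
theorem, give respectively
\begin{equation}\label{eq:basic}
A_j(q,\Omega)\le C_{n,q}\norm\Omega_1,\qquad
A_j(2,\Omega)\le C_n\sup_{2^{j-1}\le|\xi|\le2^{j+1}}|\widehat K_0(\xi)|.
\end{equation}
Neither inequality requires cancellation. When $\Omega$ has mean zero, we
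have $|\widehat K_0(\xi)|\le C|\xi|$, and interpolation shows that
$A_j(p,\Omega)$ decays geometrically as $j\to-\infty$.

Let $j\ge1$. Integration by parts in the radial variable yields
\[
|\widehat K_0(\xi)|\le C_n\int_{\Sph}|\Omega(\theta)|
\min(1,|\xi\cdot\theta|^{-1})\,d\sigma(\theta).
\]
For $|\xi|\ge1$, split this integral at $|\xi\cdot\theta|=|\xi|^{1/2}$.
Using \eqref{eq:GS}, or boundedness of $\Omega$ when it is available, we
obtain
\begin{equation}\label{eq:L2}
A_j(2,\Omega)\le C_{n,\alpha}[\Omega]_\alpha\,j^{-1-\alpha},\qquad
A_j(2,\Omega)\le C_n\norm\Omega_\infty2^{-j/2}.
\end{equation}
The second estimate also holds without cancellation.

Write $\Omega=\Omega'+\Omega''$, where
$\Omega'=\Omega\mathbf1_{\{|\Omega|\le2^{j/4}\}}$. Since
$\Omega\in L(\log L)^\beta$, we have $\norm{\Omega''}_1\le Cj^{-\beta}$.
Also $A_j(2,\Omega')\le C2^{-j/4}$ by \eqref{eq:L2}. Interpolating with
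\eqref{eq:basic}, we see that $A_j(q,\Omega')$ decays geometrically in $j$
for every $1<q<\infty$. Hence
\begin{equation}\label{eq:Lq}
A_j(q,\Omega)\le C_qj^{-\beta},\qquad1<q<\infty.
\end{equation}

If $p=2$, then \eqref{eq:goal} follows from \eqref{eq:L2}. Otherwise take
$q$ on the same side of $2$ as $p$, with $q^*>p^*$, and define $\tau$ by
\[
\frac1p=\frac\tau2+\frac{1-\tau}q.
\]
As $q^*\to\infty$, we have $\tau\to2/p^*$. Since $p^*<2\gamma$, we may
choose $q$ so that $\tau\gamma>1$. Interpolation between \eqref{eq:L2} and
\eqref{eq:Lq} gives
\[
A_j(p,\Omega)\le Cj^{-\tau(1+\alpha)-(1-\tau)\beta}
=Cj^{-\beta-\tau\gamma(1-\beta)}.
\]
Here $\beta+\tau\gamma(1-\beta)>1$, so \eqref{eq:goal} holds. As
$|T_\Omega f|\le T^*_\Omega f$, Theorem~\ref{thm:range}(i) follows.
\hfill$\square$

\section{Notes}

In a fixed dimension, Theorem~\ref{thm:range} leaves open the interval
\[
2\gamma\le p^*\le\Bigl(2+\frac1{n-1}\Bigr)\gamma.
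\]
For $\beta=0$ and $\alpha<1/(2n-1)$, the example in \cite{GHR} covers part
of it. The gap cannot be closed by improving Lemma~\ref{lem:vectors}. By
\cite{BHPT}, a set of lattice vectors of length at most $R$, any $n$ of
which are independent, has only $O(R^{n/(n-1)})$ elements. We do not know
whether \eqref{eq:FGP} can be improved in the plane.

Our examples depend on the cancellation between a concentrated even
function and a constant. They do not address the weak type problem for odd
kernels or for kernels in $H^1(\Sph)$.

\end{document}
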